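\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{dfn*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\dR{\mathbb R}
\newcommand\dC{\mathbb C}
\newcommand\dZ{\mathbb Z}
\newcommand\cR{\mathcal R}
\newcommand\cV{\mathcal V}
\newcommand\fra{\mathfrak a}
\newcommand\frb{\mathfrak b}
\newcommand\frq{\mathfrak q}
\newcommand\Oi{\Omega_{\rm i}}
\newcommand\Oe{\Omega_{\rm e}}
\newcommand\ov{\overline}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\ran{ran}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\begin{document}

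\title[Absolute continuity for periodic $\delta$ and $\delta'$-potentials]{Absolute continuity for Schr\"odinger operators with $\delta$ and $\delta'$-potentials on periodic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schr\"odinger operators with $\delta$-potentials on periodic Lipschitz hypersurfaces are shown to have purely absolutely continuous spectrum, in every dimension, for lattices of every rank and for all bounded periodic strengths. The same is proved for $\delta'$-potentials on periodic curves in the plane and on singly and doubly periodic surfaces in space. A $\delta'$-potential is not a perturbation of lower order, and we replace the estimates at large complex quasi-momenta, on which the method of Thomas rests, by the monodromy of the radiation condition. This argument also gives absolute continuity for general second order elliptic operators on periodic half-spaces, and for anisotropic open waveguides, in dimensions three and higher without symmetry or smallness assumptions.
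\end{abstract}

\maketitle

\section{Introduction}

An attractive $\delta$ or $\delta'$-potential binds a quantum particle to a hypersurface and still allows it to tunnel away. For compact hypersurfaces both operators were constructed by Behrndt, Langer and Lotoreichik \cite{BLL13}. They found the quadratic form of the $\delta'$-operator, and they proved that either interaction leaves the absolutely continuous part of the Laplacian unchanged and creates at most finitely many negative eigenvalues. If the hypersurface is periodic, these eigenvalues are replaced by bands of guided waves. The basic question is then whether a band can collapse to an eigenvalue, or whether the spectrum is purely absolutely continuous. For $\delta$-potentials this is one of the open problems in Exner's review \cite[Section~7]{E08}, already for a periodic curve in the plane. For $\delta'$-potentials on curved periodic hypersurfaces we know of no result on the whole spectrum. Our answers are Theorems A--D below.

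Let $n\ge2$, $1\le d\le n$ and $m=n-d$, and write the points of $\dR^n$ as $(x,y)\in\dR^d\times\dR^m$. A set or a function is called \emph{periodic} if it is invariant under the translations of $x$ by a fixed lattice $\Lambda\subset\dR^d$. Let $\Sigma$ be a non-empty periodic Lipschitz hypersurface which divides $\dR^n$ into two periodic open sets $\Oi$ and $\Oe$. This means that, locally, $\Sigma$ is a rotated Lipschitz graph with $\Oi$ on one side and $\Oe$ on the other. None of these sets has to be connected. Let $V\in L^\infty(\dR^n)$ be real and periodic. Let $a$ be a periodic, real symmetric, uniformly positive definite matrix function whose restrictions to $\Oi$ and to $\Oe$ are Lipschitz continuous. We assume that the structure is bounded in the non-periodic directions; after scaling,
\begin{equation}\label{free}
 \Sigma\subset\{|y|<1\},\qquad a=I\ \text{ and }\ V=0\ \text{ for }|y|\ge1 .
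\end{equation}
For $d=n$ this condition is void. The operators are defined by forms of the type
\begin{equation}\label{form}
 \fra[f,g]=\int\bigl(a\nabla f\cdot\nabla\ov g+Vf\ov g\bigr)-\int_\Sigma\sigma\,\gamma f\,\ov{\gamma g}.
\end{equation}

\begin{dfn*}
{\it Let $\alpha$ and $\beta$ be real-valued periodic functions on $\Sigma$ such that $\alpha,1/\beta\in L^\infty(\Sigma)$. The self-adjoint operator associated with \eqref{form} is denoted by
\begin{itemize}
\item $A_{\delta,\alpha}$ if the form domain is $H^1(\dR^n)$, $\gamma f=f|_\Sigma$ and $\sigma=\alpha$;
\item $A_{\delta'\!,\beta}$ if the form domain is $H^1(\Oi)\oplus H^1(\Oe)$, $\gamma f=f_{\rm e}|_\Sigma-f_{\rm i}|_\Sigma$ and $\sigma=1/\beta$;
\item $A_{\rm e}$ if the form domain is $H^1(\Oe)$ or $H^1_0(\Oe)$, $\gamma f=f|_\Sigma$ and $\sigma=\alpha$.
\end{itemize}}
\end{dfn*}

The forms are closed and semi-bounded by the trace inequality; see \cite{BEL14,BLL13,BEKS94}. The first two operators act in $L^2(\dR^n)$, and for $a=I$ they are the usual Schr\"odinger operators with $\delta$ and $\delta'$-potentials. The third is a Robin or Dirichlet operator in $L^2(\Oe)$.

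Our first theorem settles the problem for $\delta$-potentials.

\begin{thmA}
Let $a=I$. Then the spectrum of $A_{\delta,\alpha}$ is purely absolutely continuous, for all $1\le d\le n$. This remains true if $\Sigma\subset\{|y|<1\}$ is any periodic, locally finite union of compact pieces of Lipschitz hypersurfaces.
\end{thmA}

Thus periodic leaky graphs with vertices and free ends are included. For $d=n=2$ the result is due to Birman, Suslina and Shterenberg \cite{BSS01}. For $d=n\ge3$ it was known under smoothness, transversality or curvature assumptions on $\Sigma$; see \cite{Ka13,SS02}. For $d<n$ the closest results concern regular potentials \cite{FK04}, periodic strengths on a hyperplane \cite{FS04} or on a straight line in $\dR^3$ \cite{EF07}, and the lowest bands of a periodic curve at strong coupling \cite{BDE03}. See also \cite{BDKMY26,HR14}.

We prove Theorem~A by the method of Thomas \cite{Th73}, combined with a decay estimate for Fourier transforms of measures. In that method the perturbation has to become small at large complex quasi-momenta. There is no such smallness for a $\delta'$-potential, which acts like a Neumann wall at high frequencies. The same obstacle occurs for curved boundaries and for variable leading coefficients, where absolute continuity is a well-known conjecture; see \cite{Ku16}. The known approaches to it use conformal coordinates in the plane, as in \cite{SW02}, or a reflection symmetry \cite{Fr02}. The next three theorems use neither.

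\begin{thmB}
Let $d<n$. Then the following statements hold.
\begin{itemize}
\item[{\rm (i)}] The spectrum of $A_{\delta'\!,\beta}$ in $(0,\infty)$ is purely absolutely continuous.
\item[{\rm (ii)}] Let $m=1$ or let $m$ be even. Assume that $a=I$ and $V=0$ on those components of $\dR^n\setminus\Sigma$ which meet $\{|y|>1\}$. If $n=2$, assume also that $\Sigma$ separates $\{y>1\}$ from $\{y<-1\}$. Then the whole spectrum of $A_{\delta'\!,\beta}$ is purely absolutely continuous.
\end{itemize}
\end{thmB}

The condition on $m$ is automatic for $n\le3$. For example, $\Oi$ may be any periodic tube in $\dR^3$, carrying any metric $a$ and any potential $V$. The excluded value $1/\beta=0$ gives the closed Neumann waveguide, which is a case of the conjecture just mentioned. Theorem~B shows that its conclusion holds as soon as the wall leaks, however weakly.

On a half-space no condition beyond \eqref{free} is needed.

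\begin{thmC}
Let $m=1$, and let $\Oe$ be connected with $\{y\ge1\}\subset\Oe\subset\{y>-1\}$. Then the spectrum of $A_{\rm e}$ is purely absolutely continuous.
\end{thmC}

Lipschitz continuity of $a$ is used here only for unique continuation. For $n\ge3$ it cannot be weakened to H\"older continuity, because of Filonov's compactly supported eigenfunctions \cite{Fi01}. The last theorem treats an anisotropic core in free space, with or without a $\delta$-potential on its surface.

\begin{thmD}
Let $n\ge3$ and $d<n$, and let $m=1$ or let $m$ be even. Assume that $\Oi\subset\{|y|<1\}$, that $a=I$ and $V=0$ on $\Oe$, and that the boundary values of $a-I$ from $\Oi$ are positive definite on all of $\Sigma$ or negative definite on all of $\Sigma$. Then the spectrum of $A_{\delta,\alpha}$ is purely absolutely continuous.
\end{thmD}

The main idea is as follows. For $|y|>1$ a Bloch solution with quasi-momentum $k$ and energy $\lambda<0$ is a sum of Fourier modes which decay at the rates $((k+G)^2-\lambda)^{1/2}$, where $G$ runs through the dual lattice. If $\lambda$ is an eigenvalue, such solutions exist for all $k$, and they persist under analytic continuation. A loop around the branch point of one square root leads back to a \emph{real} quasi-momentum, where Green's identity is available, but now one mode grows. On a half-space Green's identity forces this mode to vanish. In the whole space the same follows for modes of high frequency, because they are strongly reflected by $\Sigma$. Periodicity in $k$ then removes all other modes.

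Continuation of the fibre resolvents across thresholds was used in \cite{FK04,FS04,Ge89}. The argument for positive energies is a periodic version of a classical use of Rellich's theorem and analyticity, cf.\ \cite{We91}. The reflection estimate is of the kind used in the factorization method of inverse scattering \cite{KG08}. To our knowledge, the use of monodromy to exclude flat bands is new.

Three cases of the $\delta'$-problem are not settled here: $d=n$; the energies $\lambda\le0$ for odd $m\ge3$; and the single energy $0$ for a row of closed curves in the plane.

Section~\ref{sec:2} collects facts on analytic operator families and on free Green functions. In Section~\ref{sec:3} we continue Bloch solutions analytically, derive a criterion for absolute continuity and treat the positive energies. The proofs of Theorems A--D are completed in Section~\ref{sec:4}.

\section{Preliminaries}\label{sec:2}

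In this section we prove a lemma on kernels of analytic families, fix the notation for the Floquet decomposition and recall the branching of the free Green function.

\subsection{Analytic families of semi-Fredholm operators}\label{sec:families}

We call a bounded operator between Hilbert spaces \emph{semi-Fredholm} if its range is closed and its kernel is finite-dimensional. This property is stable under compact perturbations. If $L$ has it and $P$ is bounded, then so does $(L,P)\colon\varphi\mapsto(L\varphi,P\varphi)$.

Let $L(t)$ be semi-Fredholm and analytic in finitely many real or complex parameters near $t_0$, and let $\Pi$ be the orthogonal projection onto $\ran L(t_0)$. For $t$ near $t_0$ the operator $\Pi L(t)$ maps $(\ker L(t_0))^\perp$ bijectively onto $\ran\Pi$. Hence $\ker\Pi L(t)$ has an analytic basis $\varphi_1(t),\dots,\varphi_r(t)$, where $r=\dim\ker L(t_0)$. The kernel of $L(t)$ is given by the linear relations among the vectors
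\begin{equation}\label{vectors}
 L(t)\varphi_1(t),\dots,L(t)\varphi_r(t).
\end{equation}
In particular, $\dim\ker L(t)$ is upper semi-continuous. For real parameters the Gram determinants of the vectors \eqref{vectors} show two more things: the set where $\ker L(t)\ne\{0\}$ is locally the zero set of a real analytic function, and $\dim\ker L(t)$ is locally constant outside a null set.

\begin{lem}\label{lem:family}
Let $L(t)$ be a holomorphic family of semi-Fredholm operators on a connected Riemann surface. Put $\mu=\min_t\dim\ker L(t)$, and call $t$ \emph{generic} if the minimum is attained at $t$. Then the following statements hold.
\begin{itemize}
\item[(i)] The non-generic points form a discrete, hence countable, set. Near a generic point $\ker L(t)$ has a holomorphic basis.
\item[(ii)] If a bounded operator $P$ vanishes on $\ker L(t)$ for uncountably many $t$, then $\dim(\ker L(t)\cap\ker P)\ge\mu$ for all $t$. In particular, $P$ vanishes on $\ker L(t)$ for all generic $t$.
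\item[(iii)] If $L(t)=L+tK$, $t\in\dC$, with a trace class operator $K$, then every non-constant infinite arithmetic progression contains a generic point.
\end{itemize}
\end{lem}

\begin{proof}
The rank of \eqref{vectors} is constant on a punctured disc around $t_0$. By connectedness and semi-continuity, $\dim\ker L(t)=\mu$ on each such punctured disc. If $t_0$ is generic, the $\varphi_j(t)$ span $\ker L(t)$. This proves (i).

In (ii), one of the given points is generic for both $L(t)$ and $(L(t),P)$. So the two families have the same minimal kernel dimension.

For (iii), let $t_0$ be generic, let $X_1=(\ker L(t_0))^\perp$, and let $B$ be a bounded left inverse of $L(t_0)|_{X_1}$. If $t$ is not generic, then $\ker L(t)$ meets $X_1$ non-trivially. Hence $(t_0-t)^{-1}$ is an eigenvalue of the trace class operator $BK|_{X_1}$. The sum of $|t-t_0|^{-1}$ over all non-generic $t$ is therefore finite.
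\end{proof}

\subsection{Floquet decomposition, channels and Green's identity}

From now on $A$ denotes any of the operators in Theorems A--D. In the case of $A_{\rm e}$ all sets are intersected with $\Oe$. Let $Q$ be a cell of $\Lambda$, and let $\Lambda^*$ be the set of all $G\in\dR^d$ with $G\cdot\Lambda\subset2\pi\dZ$. A function is called \emph{$k$-periodic} if it is $e^{ik\cdot x}$ times a periodic function. Integrals and norms of such functions are taken over the part of the set in question that lies in $Q\times\dR^m$.

For $k\in\dR^d$ let $\cV_k$ be the space of $k$-periodic functions which belong locally to the form domain and have finite $H^1$-norm. The traces on $\Sigma$ and the restrictions to $\{|y|<r\}$ are compact maps from $\cV_k$ into the corresponding $L^2$-spaces. The form \eqref{form} on $\cV_k$ defines a self-adjoint operator $A(k)$, and $A$ is unitarily equivalent to the direct integral of the $A(k)$ over $\dR^d/\Lambda^*$.

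Let $\lambda\in\dR$ and put $\frq[f,g]=\fra[f,g]-\lambda(f,g)$. A \emph{solution} is a $k$-periodic function $\psi$, locally in the form domain, such that $\frq[\psi,\varphi]=0$ for all $\varphi\in\cV_k$ that vanish for large $|y|$. No growth condition is imposed. For $|y|>1$ we have
\begin{equation}\label{channels}
 \psi=\sum_{G\in\Lambda^*}e^{i(k+G)\cdot x}\psi_G(y),\qquad(-\Delta_y+\zeta_G^2)\psi_G=0,\qquad\zeta_G^2=(k+G)^2-\lambda .
\end{equation}
Here $\xi^2=\xi\cdot\xi$, also for complex $\xi$. We call $G$ a \emph{channel} and $k+G$ its \emph{frequency}. For $m\ge1$ the point $(k,\lambda)$ is a \emph{threshold} if some $\zeta_G^2$ vanishes. A channel is \emph{closed} if $\zeta_G^2>0$ and \emph{open} if $\zeta_G^2<0$. The \emph{physical root} $\zeta_G$ is the one with argument $0$ or $-\pi/2$, respectively.

Let $\frq_r$ be the form $\frq$ with integration restricted to $|y|<r$, where $r>1$. Every solution $\psi$ satisfies
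\begin{equation}\label{green}
 \frq_r[\psi,\varphi]=\int_{|y|=r}\partial_r\psi\,\ov\varphi
\end{equation}
for all $k$-periodic $\varphi$ which are locally in the form domain. If $f$ and $g$ are $k$-periodic and solve the free equation $-\Delta u=\lambda u$ for $|y|>1$, then the Wronskian
\[
 W(f,g)=\int_{|y|=r}\bigl(f\,\partial_r\ov g-\partial_rf\,\ov g\bigr)
\]
is independent of $r>1$ and is a sum over the channels. It vanishes if $f$ and $g$ are both in $H^1$ for $|y|>1$. By \eqref{green},
\begin{equation}\label{wronski}
 W(\psi,\psi')=0\qquad\text{for any two solutions }\psi,\psi'.
\end{equation}

\subsection{Free Green functions}

Let $m\ge1$ and $\kappa=m/2-1$. For $\re\zeta>0$ the inverse of $-\Delta_y+\zeta^2$ is the convolution with
\[
 g_\zeta(y)=(2\pi)^{-m/2}(\zeta/|y|)^\kappa K_\kappa(\zeta|y|).
\]
As a map from $L^2$ to $H^2$ of any ball, this convolution extends to an entire function of $\log\zeta$. On compactly supported functions it remains a left and right inverse of $-\Delta_y+\zeta^2$. For $m=1$ we have $g_\zeta(y)=e^{-\zeta|y|}/(2\zeta)$. For even $m$ the continuation formula for $K_\kappa$ in \cite[\S10.34]{DLMF} gives
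\begin{equation}\label{log}
 g_{e^{i\pi j}\zeta}=g_\zeta+j\,c_m\zeta^{m-2}h_\zeta,\quad j\in\dZ,\qquad h_\zeta(y)=\int_{S^{m-1}}e^{\zeta\omega\cdot y}\,d\omega,
\end{equation}
with a constant $c_m\neq0$.

\begin{lem}\label{lem:rellich}
Let $f\in L^2(\dR^m)$ vanish for $|y|>3$.
\begin{itemize}
\item[(i)] If $\arg\zeta=-\pi/2$, then $\im(g_\zeta*f,f)\ge0$, and equality implies that $g_\zeta*f=0$ for $|y|>3$.
\item[(ii)] If $m\ge2$, $\zeta>0$ and $h_\zeta*f=0$, then $g_\zeta*f=0$ for $|y|>3$.
\end{itemize}
\end{lem}

\begin{proof}
Item (i) is Rellich's uniqueness theorem. In (ii), $h_\zeta*f$ is the Laplace transform of the measure on $S^{m-1}$ with density $\int e^{-\zeta\omega\cdot y}f(y)\,dy$, so this density is zero. Expanding it in spherical harmonics $Y_l$, we see that $f$ is orthogonal to all functions $|y|^{-\kappa}I_{\kappa+l}(\zeta|y|)Y_l(y/|y|)$. The addition theorem for $K_\kappa$ now gives the claim.
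\end{proof}

\section{Outgoing solutions and their analytic continuation}\label{sec:3}

In this section the outgoing solutions are described as the kernel of an analytic family. We show that absolute continuity follows if, for each energy, this kernel is trivial for almost every $k$. We then prove Theorem~B\,(i).

\subsection{The radiation condition}\label{sec:L}

Choose a smooth function $\chi(y)$ with $\chi=0$ for $|y|\le2$ and $\chi=1$ for $|y|\ge3$. Let $(k,\lambda)$ be real and not a threshold. A solution $\psi$ is \emph{outgoing} if
\begin{equation}\label{rad}
 \chi\psi_G=g_{\zeta_G}*f_G,\qquad\text{where}\quad f_G=-2\nabla\chi\cdot\nabla\psi_G-(\Delta\chi)\psi_G,
\end{equation}
holds for all $G$ with the physical roots. In the case of $A_{\rm e}$, the functions $\chi\psi_G$ and $f_G$ are extended by zero. By the left inverse property of $g_\zeta$, this condition does not depend on $\chi$ or on the radii $2$ and $3$. The space of outgoing solutions is denoted by $N(k,\lambda)$. For $m=0$ we put $N(k,\lambda)=\ker(A(k)-\lambda)$. Note that
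\begin{equation}\label{shift}
 N(k+e,\lambda)=N(k,\lambda),\qquad e\in\Lambda^*,
\end{equation}
and that the channel $G$ at $k+e$ is the channel $G+e$ at $k$.

Let $X$ be the space of restrictions of $\cV_0$ to $\{|y|<4\}$, with the $H^1$-norm, and let $X_0$ be the subspace of functions vanishing on $|y|=4$. To $\varphi\in X$ we associate $\psi=e^{ik\cdot x}\varphi$. The functions $\psi_G$ are then the Fourier coefficients of $\varphi$, so the bounded operators
\[
 P_G\varphi=\psi_G|_{\{1<|y|<4\}}
\]
do not depend on $k$. Define $L=(L_1,L_2)\colon X\to X_0^*\oplus H^1(Q\times\{|y|<4\})$ by
\begin{align*}
 (L_1\varphi)(\varphi')&=\int\Bigl(a(\nabla+ik)\varphi\cdot(\nabla-ik)\ov{\varphi'}+(V-\lambda)\varphi\ov{\varphi'}\Bigr)-\int_\Sigma\sigma\,\gamma\varphi\,\ov{\gamma\varphi'},\\
 L_2\varphi&=\chi\varphi-\sum_Ge^{iG\cdot x}\,g_{\zeta_G}*f_G .
\end{align*}
For $m=0$ we put $L=L_1$. We also use these formulae for complex $(k,\lambda)$. In that case every $\log\zeta_G$ is continued from its physical value along a path that avoids the zeros of all $\zeta_G^2$.

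\begin{lem}\label{lem:L}
The operator $L$ is semi-Fredholm and depends holomorphically on $(k,\lambda)$ near every such path.
\end{lem}

\begin{proof}
Near a compact path, all but finitely many $G$ satisfy $\re\zeta_G^2\ge|G|^2/2$ and keep the principal root. Hence the sum in $L_2$ is holomorphic as a map from $X$ into $H^2$, and it is compact as a map into $H^1$. Let $\theta(y)$ be a cut-off function which equals $1$ for $|y|\le3$ and $0$ near $|y|=4$. Taking $\varphi'=\theta^2\varphi$ and using the trace inequality, we obtain
\begin{equation}\label{cacc}
 \|\theta\varphi\|_{H^1}\le C\bigl(\|L_1\varphi\|+\|\varphi\|_{L^2}\bigr).
\end{equation}
Since $L_2\varphi$ equals $\chi\varphi$ up to a compact term, we get $\|\varphi\|_X\le C\|L\varphi\|+\|K\varphi\|$ with a compact operator $K$. This implies the semi-Fredholm property.
\end{proof}

If $\varphi\in\ker L$, then \eqref{rad} extends $\psi$ to all $y$. We identify $\ker L$ in this way with the space of solutions that satisfy \eqref{rad} with the given roots. For the physical roots this space is $N(k,\lambda)$. If $P_G\varphi=0$, then \eqref{rad} holds in the channel $G$ for \emph{every} choice of the root, since both sides vanish. Also, $P_G\varphi=0$ follows by analyticity once $\psi_G$ vanishes for $|y|>3$.

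Fix $\lambda\in\dR$. We call $k\in\dR^d$ \emph{regular} if $(k,\lambda)$ is not a threshold and $\dim N(\cdot,\lambda)$ is constant near $k$. By Section~\ref{sec:families} almost every $k$ is regular. For regular $k$ and $e\in\dR^d\setminus\{0\}$ the zeros of the polynomials
\begin{equation}\label{poly}
 \zeta_G^2(t)=(k+te+G)^2-\lambda,\qquad G\in\Lambda^*,
\end{equation}
form a discrete subset of $\dC$. Let $\cR$ be the universal cover of its complement; for $m=0$ let $\cR=\dC$. Starting from the physical roots at $t=0$, we obtain a holomorphic family $L(t)$ on $\cR$. Since $k$ is regular, $t=0$ is generic, that is,
\begin{equation}\label{mu}
 \mu=\min_{t\in\cR}\dim\ker L(t)=\dim N(k,\lambda).
\end{equation}

\subsection{A criterion for absolute continuity}

The next proposition excludes eigenvalues and singular continuous spectrum at the same time. A similar argument is used in \cite{FK04}.

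\begin{prop}\label{prop:ac}
Let $J\subset\dR$ be open. Assume that, for every $\lambda\in J$, we have $N(k,\lambda)=\{0\}$ for almost every $k$. Then the spectrum of $A$ in $J$ is purely absolutely continuous.
\end{prop}

\begin{proof}
Let $Z$ be the set of non-threshold points $(k,\lambda)\in\dR^d\times J$ with $N(k,\lambda)\ne\{0\}$. Suppose that $(k,\lambda)\in\dR^d\times J$ is neither a threshold nor in $Z$. Then $L$ is uniformly bounded from below at the points $(k,z)$ with $z$ near $\lambda$. Let $f\in L^2$ vanish for $|y|>2$, let $\im z>0$ and put $\psi=(A(k)-z)^{-1}f$. Then $L(e^{-ik\cdot x}\psi)=(e^{-ik\cdot x}f,0)$. Thus $(\psi,f)$ stays bounded, and the spectral measure of $f$ is absolutely continuous near $\lambda$. The radii $2,3,4$ may be multiplied by any large number, so this holds for a dense set of $f$.

Let $B\subset J$ be a Borel null set. For almost every $k$ no point of $\{k\}\times B$ is a threshold. We claim that, for almost every $k$, no such point is in $Z$. It then follows that $1_B(A(k))=0$ for almost every $k$, and hence $1_B(A)=0$.

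Locally $Z$ is the zero set of a real analytic function $F$, and $F\not\equiv0$ by assumption. Each zero has finite order, so it lies on an analytic hypersurface of the form $\{\partial^\tau F=0,\ \nabla\partial^\tau F\ne0\}$. Thus $Z$ is covered by countably many analytic hypersurfaces. By Sard's theorem, the critical values of their projections to $\dR^d$ form a null set. Their non-critical parts are covered by countably many graphs of analytic functions $\lambda(k)$ on balls. If $\lambda(\cdot)$ is not constant, its gradient is non-zero almost everywhere, and the preimage of $B$ is a null set. If it is constant, the part of the graph in $Z$ projects to a null set by assumption. This proves the claim.
\end{proof}

In Theorems B--D it will suffice to show that the outgoing solutions vanish for $|y|>1$.

\begin{lem}\label{lem:ucp}
In the setting of Theorems~B, C and D, a solution that vanishes for $|y|>1$ vanishes identically.
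\end{lem}

\begin{proof}
We use unique continuation for elliptic equations with real Lipschitz leading coefficients and bounded potential \cite{AKS62}: on a connected open set, a solution that vanishes on a ball is zero. It remains to pass through $\Sigma$.

Suppose that $\psi$ vanishes on one side of $\Sigma$ near some point. In the $\delta$-case this gives $\gamma\psi=0$ there. In the $\delta'$-case, test functions supported on that side give $\beta^{-1}\gamma\psi=0$, and so again $\gamma\psi=0$. Hence $\psi$ is in $H^1$ in a full neighbourhood of the point. There it solves the equation without interaction, with $a$ replaced by a Lipschitz extension from the other side. So $\psi$ vanishes on the other side as well.
\end{proof}

\subsection{Positive energies}

\begin{prop}\label{prop:pos}
Let $m\ge1$ and $\lambda>0$. Then, for almost every $k$, all functions in $N(k,\lambda)$ vanish for $|y|>1$.
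\end{prop}

\begin{proof}
For an outgoing solution, the channel $G$ contributes $-2i|Q|\im(g_{\zeta_G}*f_G,f_G)$ to $W(\psi,\psi)$. This is zero if $G$ is closed. By \eqref{wronski} and Lemma~\ref{lem:rellich}\,(i),
\begin{equation}\label{open}
 P_G\ \text{vanishes on}\ N(k,\lambda)\ \text{for every open channel}\ G .
\end{equation}

Almost every $k$ is regular and has the property that the real zeros of \eqref{poly} are simple for all $G\in\Lambda^*$ and $e\in\Lambda^*\setminus\{0\}$. Fix such a $k$ and a closed channel $G_0$. Consider the points $\xi$ for which the segment from $\xi$ to $k+G_0$ meets the open ball of radius $\sqrt\lambda$ around $0$. They fill a set which contains an open cone. So there is $e\in\Lambda^*\setminus\{0\}$ such that the channel $G_0-e$ is open at $k+te$ for some $t\in(0,1)$.

The zeros of \eqref{poly} divide $[0,1]$ into intervals $I_0,\dots,I_r$. We lift these intervals to $\cR$ by passing above each zero. We claim that $P_G$ vanishes on all generic kernels of $L(t)$ whenever $G$ is open on one of $I_0,\dots,I_j$. For $j=0$ this follows from \eqref{open} and Lemma~\ref{lem:family}\,(ii).

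Assume the claim for $j-1$, and let $t\in I_j$ be generic. A channel which is closed on $I_0,\dots,I_j$ still has its positive root. For a channel which is open for the first time on $I_j$, the argument of $\zeta_G^2$ has decreased by $\pi$, so its root is also physical. In the remaining channels the elements of $\ker L(t)$ vanish, and the root does not matter. Hence $\ker L(t)\subset N(k+te,\lambda)$. Now \eqref{open} and Lemma~\ref{lem:family}\,(ii) give the claim for $j$.

Let $P$ be the tuple of the finitely many $P_G$ obtained for $j=r$. By Lemma~\ref{lem:family}\,(ii) the space $\ker L(1)\cap\ker P$ has dimension at least $\mu$. As above it is contained in $N(k+e,\lambda)$, and by \eqref{shift} and \eqref{mu} it is all of $N(k,\lambda)$. The channel $G_0-e$ at $k+e$ is the channel $G_0$ at $k$. Thus $P_{G_0}$ vanishes on $N(k,\lambda)$.
\end{proof}

Propositions~\ref{prop:ac} and \ref{prop:pos} and Lemma~\ref{lem:ucp} prove Theorem~B\,(i).

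\section{Absolute continuity of the whole spectrum}\label{sec:4}

We first prove Theorem~A. The monodromy argument is introduced in Section~\ref{sec:half}, where it gives Theorem~C. Together with the reflection estimate in Section~\ref{sec:refl} it gives Theorems~B and D.

\subsection{Schr\"odinger operators with $\delta$-potentials}

We need the following result, due to Mattila \cite{Ma87} for $n=2$ and to Luc\`a and Rogers \cite{LR19} for $n\ge3$. There is $\eps\in(0,1)$, depending only on $n$, with the following property. If a positive Borel measure $\nu$ is supported in a fixed ball of $\dR^n$ and gives mass at most $Ms^{n-1}$ to each ball of radius $s$, then
\begin{equation}\label{decay}
 \int_{S^{n-1}}|\wh\nu(r\omega)|^2\,d\omega\le CM\,\nu(\dR^n)\,r^{-(n-2)-2\eps},\qquad r\ge1 .
\end{equation}

For real $k$, the Fourier variable of a $k$-periodic function is $p\in(k+\Lambda^*)\times\dR^m$.

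\begin{lem}\label{lem:cluster}
Let $\Sigma$ be as in Theorem~A. If the Fourier transform of a $k$-periodic $L^2$-function $\psi$ is supported in $j\le|p|\le j+1$, then
\[
 \|\psi\|_{L^2(\Sigma)}^2\le C(1+j)^{1-\eps}\|\psi\|_{L^2}^2 .
\]
\end{lem}

\begin{proof}
Let $\nu$ be the surface measure on one cell of $\Sigma$. Let $w\ge0$ with $\|w\|_{L^2(\nu)}=1$, and let $r\ge2$. The parts of $w$ where $w\le r^{-n}$ or $w\ge r^n$ have $L^1(\nu)$-norm $O(r^{-n})$. Split the rest into $O(\log r)$ pieces on which $2^l\le w<2^{l+1}$. Each piece defines a measure for which the product of $M$ and the total mass is bounded. Hence \eqref{decay} gives $\int_{S^{n-1}}|\wh{w\nu}(r\omega)|^2d\omega\le Cr^{-(n-2)-\eps}$. Integrating in $r$ we obtain, for all $w\in L^2(\nu)$,
\[
 \int_{||p|-j|\le2}|\wh{w\nu}(p)|^2\,dp\le C(1+j)^{1-\eps}\|w\|^2_{L^2(\nu)} .
\]
By duality, $\|f\|^2_{L^2(\nu)}\le C(1+j)^{1-\eps}\|f\|^2_{L^2(\dR^n)}$ whenever $\wh f$ is supported in $||p|-j|\le2$. Apply this to $f=\rho(x)\psi$, where $\rho$ is a Schwartz function with $|\rho|\ge1$ on $Q$ whose Fourier transform is supported in the unit ball.
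\end{proof}

\begin{proof}[Proof of Theorem~A]
Fix $\lambda\in\dR$ and $l\in\Lambda\setminus\{0\}$, and put $e=l/|l|$. By Proposition~\ref{prop:ac} it suffices to show that $N(k,\lambda)=\{0\}$ for regular $k$. Suppose that this fails. Then it fails on an open set of regular $k$. We claim that there is a real $k_0$ with $k_0\cdot l\in\pi+2\pi\dZ$ such that, for every $\tau>0$, the equation
\begin{equation}\label{thomas}
 (-i\nabla+k_0+i\tau e)^2\varphi=(\lambda-V)\varphi+\alpha\varphi\,\delta_\Sigma
\end{equation}
has a non-zero weak solution $\varphi\in\cV_0$. We shall take $k_0$ on the line $k+\dR e$.

For $m=0$ the claim follows from \eqref{mu}. Let $m\ge1$ and $\lambda\le0$. After a small change of $k$ we can choose $k_0$ so that the segment from $k$ to $k_0$ contains no threshold. Along the ray $k_0+i\tau e$, $\tau>0$, no $\zeta_G^2$ is real. Thus $\re\zeta_G>0$ along the whole path, the kernel of $L$ extends to a subspace of $\cV_0$, and \eqref{mu} gives the claim.

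Let $m\ge1$ and $\lambda>0$. Replace $L_2$ by the restriction to $2<|y|<4$, with values in $H^1$. The new family is entire in $k$, and it is semi-Fredholm by \eqref{cacc}. By Proposition~\ref{prop:pos} and semi-continuity its kernel is non-trivial on an open set of real $k$. Lemma~\ref{lem:family}\,(i) gives the claim again.

Now put $\psi=e^{ik_0\cdot x}\varphi$. In the Fourier variable of $\psi$, the left-hand side of \eqref{thomas} is the multiplication by $s(p)=|p|^2-\tau^2+2i\tau\,p\cdot e$. Since $|p\cdot e|\ge\pi/|l|$, we have
\[
 |s(p)|\ge c\bigl(|j^2-\tau^2|+\tau\bigr)\qquad\text{for }j\le|p|\le j+1,\ \tau\ge1 .
\]
Let $\|\psi\|_\tau=\||s|^{1/2}\wh\psi\|_{L^2}$. Then $\|\psi\|_{L^2}^2\le C\tau^{-1}\|\psi\|_\tau^2$. Lemma~\ref{lem:cluster} and the Cauchy--Schwarz inequality give, for $\tau\ge2$,
\[
 \|\psi\|^2_{L^2(\Sigma)}\le C\sum_{j\ge0}\frac{(1+j)^{1-\eps}}{|j^2-\tau^2|+\tau}\,\|\psi\|_\tau^2\le C\tau^{-\eps}\log\tau\,\|\psi\|^2_\tau .
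\]
The same bounds hold for the function with Fourier transform $s|s|^{-1}\wh\psi$. Testing the equation with this function yields $\|\psi\|_\tau^2\le C\tau^{-\eps}\log\tau\,\|\psi\|_\tau^2$. For large $\tau$ this contradicts $\varphi\ne0$.
\end{proof}

\subsection{Monodromy and operators on a half-space}\label{sec:half}

In the rest of the paper $m\ge1$ and $\lambda\le0$. By Propositions~\ref{prop:ac} and \ref{prop:pos} and Lemma~\ref{lem:ucp}, Theorems B--D will follow from the statement
\begin{equation}\label{goal}
 \text{for almost every $k$, all $P_G$ vanish on $N(k,\lambda)$.}
\end{equation}

Fix $e\in\Lambda^*\setminus\{0\}$. If $d=1$, let $e$ be the positive generator of $\Lambda^*$. With $\perp$ denoting the component orthogonal to $e$, the zeros of \eqref{poly} are
\[
 t=-\frac{(k+G)\cdot e}{|e|^2}\pm\frac{i}{|e|}\sqrt{|(k+G)_\perp|^2-\lambda}\,.
\]
We call a regular $k$ \emph{admissible} if different channels have no common zero and, unless $d=1$ and $\lambda=0$, all zeros are non-real. Almost every $k$ is admissible. Non-real zeros are simple. For $d=1$ and $\lambda=0$ each channel has one real double zero.

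Let $k$ be admissible, and let $I$ be a real interval around $0$ on which $k+te$ is regular and $\dim N(k+te,\lambda)=\mu$. A loop based at $t\in I$ which winds once around one zero of $\zeta_G^2$, and around no other zero, changes only the root $\zeta_G$. It multiplies this root by $e^{i\pi}$ if the zero is simple and by $e^{2i\pi}$ if it is double.

Let $m=1$ and let the zeros be simple. We denote the kernel of $L$ at the end point of such a loop by $N^G(t)$. It consists of the solutions with the real quasi-momentum $k+te$ for which
\begin{equation}\label{flip}
 \psi_G(y)=b_\pm e^{\pm\zeta_Gy}\quad\text{for }\pm y>1,
\end{equation}
while the sum of all other channels is in $H^1$. Here and below $\zeta_G$ again denotes the positive root.

The case $n=2$, $\lambda=0$ has no branch points, and translations of $k$ take the place of loops. We continue $L$ from the interval $(0,e)$ to $\dC\setminus e\dZ$. The roots are $k+G$ for $G\ge0$ and $-(k+G)$ for $G<0$. For $k\in(0,e)$ and $j\in\dZ$ let $N_j(k)$ be the space of solutions given by the kernel at $k+je$. Its elements are $k$-periodic. They have the form \eqref{flip} at the frequencies between $0$ and $je$, and they decay at all other frequencies. In particular, $N_0(k)=N(k,0)$.

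\begin{lem}\label{lem:zero}
Let $n=2$ and $\lambda=0$. Assume that, for uncountably many $k\in(0,e)$, there is $j$ with $N_{j+1}(k)\subset N_j(k)$. Then \eqref{goal} holds.
\end{lem}

\begin{proof}
The conditions that define $N_j(k)$ and $N_{j+1}(k)$ differ only at the frequency $k+je$, where one requires pure growth and the other pure decay. So the inclusion holds if and only if $P_{-e}$ vanishes on the kernel at $k+(j+1)e$. By Lemma~\ref{lem:family}\,(ii), $P_{-e}$ vanishes on all generic kernels. For all but countably many $k$, all points $k+je$ are generic. Then the spaces $N_j(k)$, $j\in\dZ$, are nested and have equal dimension. Hence they coincide, and their elements vanish at every frequency.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Assume first that $n\ge3$ or $\lambda<0$, and let $k$ be admissible. Let $t\in I$, $\psi\in N(k+te,\lambda)$ and $\psi'\in N^G(t)$. For $y>1$ we have $\psi_G=ce^{-\zeta_Gy}$ and $\psi'_G=be^{\zeta_Gy}$. The other channels do not contribute to the Wronskian, so \eqref{wronski} becomes
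\[
 2|Q|\,\zeta_G\,c\,\ov b=0 .
\]
Therefore, for each $t\in I$, the operator $P_G$ vanishes on $N(k+te,\lambda)$ or on $N^G(t)$. Both spaces are kernels of $L$ at points of $\cR$. By Lemma~\ref{lem:family}\,(ii) and \eqref{mu}, $P_G$ vanishes on $N(k,\lambda)$. This proves \eqref{goal}.

If $n=2$ and $\lambda=0$, the same identity shows that one of the spaces $N_0(k)$ and $N_1(k)$ contains the other. They have equal dimension for all but countably many $k$, and Lemma~\ref{lem:zero} applies.
\end{proof}

\begin{rem}
With two ends the Wronskian has two terms, and these can cancel. For example, let $n=2$ and $\Lambda=\dZ$. Let $\rho\ge0$ be a non-zero smooth radial function supported in a small disc. Put $D=\partial_x+\partial_y$, $R=(-\Delta+1)^{-1}$ and $w_j=(1+D)\rho(\cdot-(j,0))$. Outside the disc $(1-D^2)R\rho=-2\partial_x\partial_yR\rho$ is odd in $y$, so $(Rw_0,w_j)=0$ for $j\ne0$. Thus $Rw_0$ is an eigenfunction of the non-local periodic operator $-\Delta-(Rw_0,w_0)^{-1}\sum_j(\cdot,w_j)w_j$, and it does not vanish for $|y|>1$. In the whole space one therefore needs a specific property of the interaction.
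\end{rem}

\subsection{Reflection of waves of high frequency}\label{sec:refl}

Let $A$ be as in Theorem~B\,(ii) or Theorem~D. Fix $\lambda\le0$ and a real $k$ such that $(k,\lambda)$ is not a threshold.

In the setting of Theorem~B, let $U$ run through the components of $\dR^n\setminus\Sigma$ that meet $\{|y|>1\}$. There are two of them, $U_\pm\supset\{\pm y>1\}$, if $m=1$ and $\Sigma$ separates the two half-spaces. Otherwise there is one. In the setting of Theorem~D, let $U=\Oe$. In both cases $U'=\dR^n\setminus\ov U$ is open and non-empty.

An \emph{incident wave} is a family $u=(u_U)$ of $k$-periodic solutions of $-\Delta u_U=\lambda u_U$ in all of $\dR^n$ such that
\[
 \|u\|_*^2=\sum_U\|u_U\|^2_{H^1(U')}<\infty .
\]
This is a norm, because the $u_U$ are real analytic. For Theorem~B we put $\wt u=\sum_U1_Uu_U$, and for Theorem~D we put $\wt u=u_U$. A solution $\psi$ \emph{has the incident wave} $u$ if $v=\psi-\wt u$ belongs to $\cV_k$.

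\begin{lem}\label{lem:refl}
Let $\psi_j=\wt u_j+v_j$ be solutions with incident waves $u_j$. Assume that $\|u_j\|_*=1$ and that $u_j\to0$ weakly in $\bigoplus_UH^1(U')$. Then
\[
 \liminf_{j\to\infty}|W(v_j,\wt u_j)|>0 .
\]
\end{lem}

\begin{proof}
For an incident wave $u$, integration by parts gives
\[
 \frq_r[\wt u,\varphi]=p(\varphi)+\int_{|y|=r}\partial_r\wt u\,\ov\varphi .
\]
In the setting of Theorem~B the functional $p$ is
\begin{equation}\label{pB}
 p(\varphi)=-\sum_U\int_{U'}\bigl(\nabla u_U\cdot\nabla\ov{E_U\varphi}-\lambda u_U\ov{E_U\varphi}\bigr)-\int_\Sigma\beta^{-1}\gamma\wt u\,\ov{\gamma\varphi}.
\end{equation}
Here $E_U\varphi\in H^1(U')$ is any $k$-periodic extension of the trace of $\varphi|_U$ on $\partial U$. The value of $p$ does not depend on the extension, and $E_U$ can be chosen linear and bounded. In the setting of Theorem~D,
\begin{equation}\label{pD}
 p(\varphi)=\int_{\Oi}\bigl((a-I)\nabla\wt u\cdot\nabla\ov\varphi+V\wt u\,\ov\varphi\bigr)-\int_\Sigma\alpha\,\wt u\,\ov\varphi .
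\end{equation}
If $\wt u+v$ is a solution, then \eqref{green} gives $\frq_r[v,\varphi]=-p(\varphi)+\int_{|y|=r}\partial_rv\,\ov\varphi$. In particular, $\frq[v,\cdot\,]=-p$ on $\cV_k$. The identity $\frq_r[v,\wt u]=\ov{\frq_r[\wt u,v]}$ now reads
\begin{equation}\label{identity}
 W(v,\wt u)=\frq[v,v]-p(\wt u).
\end{equation}

Since $\lambda\le0$ and $\inf_G\zeta_G^2>0$, we have
\begin{equation}\label{garding}
 \frq[f,f]\ge c\|f\|_{H^1}^2-C\|f\|^2_{L^2(|y|<1)},\qquad f\in\cV_k .
\end{equation}
So $\frq$ defines a Fredholm operator from $\cV_k$ to $\cV_k^*$. The functionals $p_j$ which correspond to the $u_j$ are bounded and tend weakly to zero. Let $v_j'$ be the component of $v_j$ orthogonal to the kernel of $\frq$. Then $\frq[v_j',\cdot\,]=-p_j$, and therefore $v_j'\to0$ weakly in $\cV_k$. Moreover $\frq[v_j,v_j]=\frq[v_j',v_j']$. By \eqref{garding} and compactness,
\begin{equation}\label{liminf}
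 \liminf_{j\to\infty}\frq[v_j,v_j]\ge0 .
\end{equation}
By compactness, the components of $u_j$ also tend to zero in $L^2(U'\cap\{|y|<1\})$ and in $L^2(\partial U)$.

For Theorem~B we take $E_U\wt u_j=u_{j,U}$ in \eqref{pB}. The set $U'\cap\{|y|>1\}$ is empty or a half-space, so the analogue of \eqref{garding} holds for the free form on $U'$. Hence $-p_j(\wt u_j)\ge c+o(1)$. The claim follows from \eqref{identity} and \eqref{liminf}.

For Theorem~D let $S\subset\Oi$ be a periodic one-sided neighbourhood of $\Sigma$ on which $a-I$ is uniformly definite, and put $\frb[f,g]=\int_S(a-I)\nabla f\cdot\nabla\ov g$. By interior regularity $\wt u_j\to0$ in $H^1(\Oi\setminus S)$. Hence the numbers $B_j=\frb[\wt u_j,\wt u_j]$ satisfy $\liminf|B_j|>0$, and \eqref{pD} gives
\[
 p_j(\wt u_j)=B_j+o(1),\qquad p_j(v_j')=\frb[\wt u_j,v_j']+o(1).
\]
If $a-I$ is negative on $S$, then \eqref{identity} and \eqref{liminf} prove the claim. If it is positive, choose $\vartheta>0$ such that $a\ge(1+\vartheta)(a-I)$ on $S$. Then $\frq[v_j',v_j']\ge(1+\vartheta)\frb[v_j',v_j']+o(1)$. By the Cauchy--Schwarz inequality for $\frb$,
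\[
 \frq[v_j',v_j']=-2\re p_j(v_j')-\frq[v_j',v_j']\le\frac{B_j}{1+\vartheta}+o(1).
\]
Thus $W(v_j,\wt u_j)\le-\vartheta B_j/(1+\vartheta)+o(1)$.
\end{proof}

If all components of $u$ have the form $e^{i\xi\cdot x}w(y)$, then $\|u_U\|_{L^2(U')}\le|\xi|^{-1}\|u\|_*$. So normalized incident waves in single channels tend weakly to zero as the frequency tends to infinity.

\subsection{Operators with $\delta'$-potentials and anisotropic waveguides}

We first treat the channels of high frequency. For even $m$ the logarithmic branching produces a continuous family of radiation conditions.

\begin{prop}\label{prop:high}
Let $A$ be as in Theorem~B\,{\rm(ii)} or Theorem~D. Let $\lambda\le0$, let $k$ be admissible and let $t\in I$. Then the following statements hold for all but finitely many $G$.
\begin{itemize}
\item[(i)] If $m=1$ and $(n,\lambda)\ne(2,0)$, then $P_G$ vanishes on $N^G(t)$.
\item[(ii)] If $m$ is even, then $P_G$ vanishes on $N(k+te,\lambda)$.
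\end{itemize}
\end{prop}

\begin{proof}
Write $\xi=k+te+G$ and $\zeta=\zeta_G>0$. Suppose that the assertion fails for $G$. We shall find a solution $\wt u+v$ with a non-zero incident wave of frequency $\xi$ such that
\begin{equation}\label{small}
 |W(v,\wt u)|\le C\zeta^{-1}\|u\|_*^2,
\end{equation}
where $C$ does not depend on $G$. By Lemma~\ref{lem:refl} this is possible only for finitely many $G$.

(i) Let $\psi\in N^G(t)$ satisfy \eqref{flip} with $(b_+,b_-)\ne0$. If there are two components $U_\pm$, take $u_{U_\pm}=b_\pm e^{i\xi\cdot x\pm\zeta y}$. Then $v_G=0$ for $|y|>1$, and so $W(v,\wt u)=0$.

Otherwise take $u=e^{i\xi\cdot x}w(y)$ with $w=b_+e^{\zeta y}+b_-e^{-\zeta y}$. Then $v_G=-b_\mp e^{\mp\zeta y}$ for $\pm y>1$, and
\[
 W(v,\wt u)=-4|Q|\,\zeta\re(b_+\ov{b_-}).
\]
On the other hand,
\[
 |w'|^2+\zeta^2|w|^2=2\zeta^2\bigl(|b_+|^2e^{2\zeta y}+|b_-|^2e^{-2\zeta y}\bigr)\ge4\zeta^2|b_+b_-| .
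\]
Integration over $U'$ gives $\|u\|_*^2\ge c\,\zeta^2|b_+b_-|$, and \eqref{small} follows.

(ii) Let $L$ be the operator at $k+te$ with the physical roots, and put
\[
 K\varphi=\bigl(0,\,-e^{iG\cdot x}\,h_\zeta*f_G\bigr).
\]
Since $h_\zeta$ is smooth, $K$ is of trace class. By \eqref{log}, repeated loops around a zero of $\zeta_G^2$ turn $L$ into $L+sK$, where $s$ runs through an arithmetic progression. By \eqref{mu} all these operators have kernels of dimension at least $\mu$. Lemma~\ref{lem:family}\,(iii) shows that $\dim\ker(L+sK)\ge\mu$ for all $s\in\dC$. So $s=0$ is generic for this family. Consequently every $\psi\in N(k+te,\lambda)$ is the value at $s=0$ of a holomorphic family $\psi_s\in\ker(L+sK)$.

Let $f_s$ be the function $f_G$ that belongs to $\psi_s$. The equation $(L+sK)\psi_s=0$ says that $\psi_s=\wt u_s+v_s$ is a solution with the incident wave
\[
 u_s=s\,e^{i\xi\cdot x}\,h_\zeta*f_s,
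\]
and that the channel $G$ of $v_s$ equals $g_\zeta*f_s$ for $|y|>3$. Let $s$ and $s'$ be small and real. Green's identity in a ball of $\dR^m$ gives
\[
 W(v_s,\wt u_{s'})=s'|Q|\,(f_s,h_\zeta*f_{s'}),\qquad W(\wt u_s,v_{s'})=-s|Q|\,(h_\zeta*f_s,f_{s'}),
\]
and $W(\wt u_s,\wt u_{s'})=0$. Also $W(v_s,v_{s'})=0$. Since $h_\zeta$ is real and even, \eqref{wronski} becomes
\[
 (s'-s)\,(f_s,h_\zeta*f_{s'})=0 .
\]
Letting $s'\to s$ we find $(f_s,h_\zeta*f_s)=0$, and hence $W(v_s,\wt u_s)=0$. If $P_G$ does not vanish on $\psi$, then $h_\zeta*f_0\ne0$ by Lemma~\ref{lem:rellich}\,(ii). So $u_s\ne0$ for small $s\ne0$, and \eqref{small} holds.
\end{proof}

\begin{proof}[Proof of Theorem~B\,{\rm(ii)} and Theorem~D]
We have to prove \eqref{goal}. Assume first that $(n,\lambda)\neq(2,0)$. Let $k$ be admissible and let $G\in\Lambda^*$. For each $t\in I$ the conclusion of Proposition~\ref{prop:high} holds in the channel $G+je$ for some $j\ge1$. One value of $j$ serves for uncountably many $t$. Put $P=P_{G+je}$. By Lemma~\ref{lem:family}\,(ii),
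\begin{equation}\label{all}
 \dim\bigl(\ker L(t)\cap\ker P\bigr)\ge\mu\qquad\text{for all }t\in\cR .
\end{equation}
We claim that
\begin{equation}\label{real}
 \dim\bigl(N(k+te,\lambda)\cap\ker P\bigr)\ge\mu
\end{equation}
for every real $t$ which is not a zero of \eqref{poly}. Granting this, take $t=-j$. By \eqref{shift} and \eqref{mu}, $P$ vanishes on $N(k-je,\lambda)$. This means that $P_G$ vanishes on $N(k,\lambda)$, as required.

If there are no real zeros, then \eqref{real} is a special case of \eqref{all}. Otherwise $d=1$, $\lambda=0$ and $m$ is even. Then \eqref{all} gives \eqref{real} on the interval between consecutive zeros which contains $0$. Suppose that \eqref{real} holds on one such interval. The family $(L,P)$, continued from this interval, has kernels of dimension at least $\mu$ everywhere. Go to a point $t$ of an adjacent interval by an odd number of half-turns around the common end point. By \eqref{log} we arrive at the operators $(L+sK,P)$, where $L$ has the physical roots at $t$, $K$ is the trace class operator of the channel whose zero was passed, and $s$ runs through an arithmetic progression. By Lemma~\ref{lem:family}\,(iii) the kernel has dimension at least $\mu$ for $s=0$ as well. Thus \eqref{real} follows by induction.

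It remains to treat $n=2$, $\lambda=0$ in Theorem~B, where there are two components $U_\pm$. Fix $k\in(0,e)$. Every $\psi$ in the linear span of the spaces $N_j(k)$, $j\ge0$, has an incident wave $u$, where $u_{U_\pm}$ is the finite sum of those modes of $\psi$ that grow as $y\to\pm\infty$. Let $\psi=\wt u+v\in N_j(k)$ and $\psi'=\wt u'+v'\in N_i(k)$ with $0\le i\le j$. Then $v$ vanishes at all frequencies of $u'$, so $W(v,\wt u')=0$. Since $W(\wt u,\wt u')=W(v,v')=0$, \eqref{wronski} shows that $W(v',\wt u)=0$ too. Hence $W(v,\wt u)=0$ on the whole span.

If the corresponding incident waves formed an infinite-dimensional space, an orthonormal sequence in it would contradict Lemma~\ref{lem:refl}. So they involve only finitely many frequencies. For large $j$ the elements of $N_{j+1}(k)$ therefore vanish at the frequency $k+je$, that is, $N_{j+1}(k)\subset N_j(k)$. Lemma~\ref{lem:zero} completes the proof.
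\end{proof}

The separation hypothesis for $n=2$ was used only at $\lambda=0$. Without it, the spectrum of $A_{\delta'\!,\beta}$ is still purely absolutely continuous in $\dR\setminus\{0\}$.

\end{document}
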